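\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On rainbow matchings in arbitrary host hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s matching conjecture and its rainbow version predict that, for $n$ somewhat larger than $kt$, the best way to avoid $t$ disjoint edges in ${[n]\choose k}$ is to take all edges meeting $t-1$ fixed vertices. We show that this phenomenon does not depend on the host being complete, symmetric or dense. Let $H$ be any $k$-graph in which every $(k-1)$-subset of an edge lies in at least $\max\{\Delta_0(k),(6k/5+50)t\}$ edges. We prove that $\F_1,\ldots,\F_t\subseteq H$ admit a rainbow matching whenever each $|\F_i|$ exceeds the largest number of edges of $H$ that can be met by $t-1$ vertices. The bound on $|\F_i|$ is tight for every $H$, and $6/5$ cannot be replaced by a number less than $1$. The main tool is an inequality of Feige type for edge weights which needs no independence.
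\end{abstract}

\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$. A {\it $k$-graph} $H$ is a family of $k$-subsets, called {\it edges}, of a finite set $V(H)$. For $T\subseteq V(H)$, let $d_H(T)$ be the number of edges containing $T$. The {\it minimum positive codegree} of a nonempty $k$-graph $H$ is
\[
\delta^+(H):=\min\{d_H(T): |T|=k-1,\ d_H(T)>0\}.
\]
For $C\subseteq V(H)$, let $H(C)$ be the set of edges meeting $C$, and let $H-C:=H\setminus H(C)$. Put
\[
\cov(H,s):=\max\{|H(C)|: |C|\le s\}.
\]
The largest number of pairwise disjoint edges in $H$ is denoted by $\nu(H)$. A {\it rainbow matching} for $\{\F_1,\ldots,\F_t\}$ consists of pairwise disjoint edges $e_1\in\F_1,\ldots,e_t\in\F_t$. If $|C|<t$, then $t$ copies of $H(C)$ admit no rainbow matching. Many questions in extremal set theory are instances of the following.

\begin{problem}\label{prob}
For which $H$ and $t$ do all $\F_1,\ldots,\F_t\subseteq H$ with more than $\cov(H,t-1)$ edges each admit a rainbow matching?
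\end{problem}

For $H={[n]\choose k}$ and equal families, this is the subject of the matching conjecture of Erd\H{o}s \cite{Erdos}. The rainbow version is due to Huang, Loh and Sudakov \cite{HLS} and to Aharoni and Howard \cite{AH}. Frankl \cite{Frankl} settled the case of equal families for $n$ at least about $2kt$, and Frankl and Kupavskii \cite{FK} lowered this to about $5kt/3$ for large $t$. Recent sharp tail bounds for sums of independent random variables led to further progress by Cao, Liu and Zhang \cite{CLZ} and by Chi, Sun and Wang \cite{CSW}. Ling \cite{Ling} has now proved both conjectures for all but finitely many triples $(n,k,t)$. For the complete $k$-partite $k$-graph with classes of size $n$, Lu and Yu \cite{LY} gave a positive answer when $n\ge 3(k-1)(t-1)$, and Kiselev and Kupavskii \cite{KK} did so for all $n\ge t$ when $t$ is large.

All of these hosts are highly symmetric, and much less is known for others. For $t=2$ and levels of hereditary families, Problem~\ref{prob} is a uniform relative of Chv\'atal's conjecture, studied for equal families by Holroyd and Talbot \cite{HT} and by Borg \cite{Borg}. Our main result gives a positive answer for every host under one local condition.

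\begin{theorem}\label{main}
For every integer $k\ge2$ there exists $\Delta_0=\Delta_0(k)$ with the following property. Let $t$ be a positive integer and let $H$ be a $k$-graph with
\[
\delta^+(H)\ge \max\{\Delta_0,\ (6k/5+50)t\}.
\]
If $\F_i\subseteq H$ and $|\F_i|>\cov(H,t-1)$ for $i\in[t]$, then $\{\F_1,\ldots,\F_t\}$ admits a rainbow matching. In particular,
\[
\max\{|\F|:\F\subseteq H,\ \nu(\F)<t\}=\cov(H,t-1).
\]
\end{theorem}

There is no restriction on the number of vertices of $H$, or on how much their degrees differ. For large $k$, the codegree condition is within a factor $6/5+o(1)$ of best possible. Indeed, $H={[kt]\choose k}$ has $\delta^+(H)=k(t-1)+1$. For large $t$, its subgraph ${[kt-1]\choose k}$ has $(1-1/t)|H|>\cov(H,t-1)$ edges and no $t$ disjoint edges. For the complete host itself, \cite{Ling} gives a better range than Theorem~\ref{main}.

A family is {\it hereditary} if it is closed under taking subsets. If all its maximal members have size at least $n$, then its $k$-sets form a $k$-graph with $\delta^+\ge n-k+1$. This gives the next result, which applies, for example, to the independent sets of any matroid of rank $n$.

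\begin{coro}
Let $H$ be the set of $k$-element members of a hereditary family whose maximal members have size at least $k-1+\max\{\Delta_0,(6k/5+50)t\}$. Then any $t$ subfamilies of $H$ with more than $\cov(H,t-1)$ members each admit a rainbow matching.
\end{coro}

Next, let $H$ consist of the sets having exactly $k_j\ge1$ vertices in $V_j$ for $j\in[\ell]$, where the $V_j$ are disjoint and $|V_j|=n_j$. Wang and You \cite{WY} treated this host when $n_j$ is at least of order $\ell^2k_j^2t$. Here $\delta^+(H)=\min_j(n_j-k_j+1)$. Since $\sum_j\ln{n_j-s_j\choose k_j}$ is concave in $(s_1,\ldots,s_\ell)$, some optimal cover lies in a single class. So we obtain a linear range.

\begin{coro}
Let $H$ be as above, let $k=\sum_jk_j\ge2$, and suppose that $n_j-k_j+1\ge\max\{\Delta_0,(6k/5+50)t\}$ for $j\in[\ell]$. If $\F_i\subseteq H$ and
\[
\frac{|\F_i|}{|H|}>1-\min_{j\in[\ell]}{n_j-t+1\choose k_j}\Big/{n_j\choose k_j}\quad\mbox{for } i\in[t],
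\]
then $\{\F_1,\ldots,\F_t\}$ admits a rainbow matching.
\end{coro}

We remark that the conditions on the individual sizes cannot be traded for the product conditions proposed in \cite{LY}. Lu and Yu asked whether families in ${[n]\choose k}$, listed by increasing size, admit a rainbow matching if $\prod_{i\le r}|\F_i|>\big({n\choose k}-{n-r+1\choose k}\big)^r$ for all $r\in[t]$. Let $k\ge8$, and let $B$ be a $k$-set with $1\notin B$. Let $\F_1=\F_2$ consist of $B$ and all $k$-sets containing $1$, and let $\F_3$ consist of all $k$-sets meeting $B\cup\{1\}$. There is no rainbow matching. Yet the conditions hold for large $n$, the last one because $k+1>2^3$.

As in \cite{AFHRRS,CLZ}, we prove Theorem~\ref{main} by passing to a fractional cover $w$ and counting the edges of weight at least $1$. In a complete host, the weights in a random edge are almost independent, and one can use the sharp form of Feige's inequality (see \cite{NW}). In a general host they may be strongly dependent, and we have no formula for $\cov(H,s)$. In Section 2 we therefore compare the edges of weight at least $1$ directly with the edges met by a random vertex set. Section 3 constructs $w$, and Section 4 completes the proof.

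The factor $6/5$ comes from Lemma~\ref{test}, and we have not been able to remove it.

\begin{question}
Does Theorem~\ref{main} hold with $k+1$ in place of $6k/5+50$?
\end{question}

\section{Edges of large weight}

We begin by constructing a test function. The operator in (\ref{U}) below is the one used in Stein's method for compound Poisson distributions \cite{BCL}. We write $a_+:=\max\{a,0\}$.

\begin{lemma}\label{test}
Let $1/6\le x<1$, $0<\beta\le1$ and $p>0$. Put $y_0:=1-x$, $q:=y_0/x$ and $\kappa:=\beta/q$. Define $z>1/6$ by $(z-1/6)e^z=\kappa$, and put $\gamma:=z/x$ and $f(y):=1-e^{-\gamma y}$. Suppose that $w_1,\ldots,w_N\in[0,x]$ satisfy
\[
p\sum_jw_j=y_0+\beta x\quad\mbox{and}\quad p\sum_jw_j^2=\beta x^2.
\]
Then $p\sum_jf(w_j)\le\beta+q/6$. Moreover, there exists $u:[0,\infty)\to[0,\infty)$ such that, for all $a_1,\ldots,a_k\in[0,x]$ with sum $y$,
\begin{equation}\label{cert}
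(k+40)\,y\,u(y)-p\sum_{i=1}^k\sum_jw_j\,u(y-a_i+w_j)\ge
\begin{cases}
ke^{-\gamma y}&\mbox{if } y\ge1,\\
-ke^{-1/(600z)}f(y)&\mbox{if } y<1.
\end{cases}
\end{equation}
\end{lemma}

\pf Put $\lambda:=\beta e^{-z}$. Then $0<\lambda<1$, $\gamma y_0=qz$ and $\lambda=q(z-1/6)$. For $s\ge0$, convexity gives $e^{-sw_j}\le1-(w_j/x)(1-e^{-sx})$. Hence
\begin{equation}\label{mean}
p\sum_jw_je^{-sw_j}\le y_0+\beta xe^{-sx}.
\end{equation}
Integrating over $0\le s\le\gamma$, we get $p\sum_jf(w_j)\le qz+\beta-\lambda=\beta+q/6$.

For $y\ge1$, define
\[
U(y):=\int_\gamma^\infty e^{-sy}M(s)\,ds,\quad\mbox{where } M(s):=\exp\big(y_0(s-\gamma)+\lambda-\beta e^{-sx}\big).
\]
The function $U$ is decreasing. Since $M(\gamma)=1$ and $M'/M$ is the right side of (\ref{mean}),
\begin{equation}\label{U}
yU(y)-p\sum_jw_jU(y+w_j)\ge-\int_\gamma^\infty\frac{d}{ds}\big(e^{-sy}M(s)\big)\,ds=e^{-\gamma y}.
\end{equation}
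The substitution $s=\gamma+r/x$ gives
\begin{equation}\label{U1}
U(1)=\frac{e^{-\gamma}}{x}\int_0^\infty e^{-r}\exp\big(\lambda(1-e^{-r})\big)\,dr=\frac{e^{-\gamma}(e^\lambda-1)}{\lambda x}.
\end{equation}
Let $L:=(1+\beta)x/(1+\kappa)$ if $x\le1/2$, and let $L:=y_0$ otherwise. In both cases $0<L\le y_0$. Define
\[
g(y):=\min\left\{1,\frac{(y-1+L)_+}{L}\right\},\qquad
u(y):=\begin{cases}U(1)g(y)&\mbox{if } y<1,\\ U(y)&\mbox{if } y\ge1.\end{cases}
\]

First, suppose $y\ge1$. The ratio $-U'(y)/U(y)$ is the mean of $s$ under the density proportional to $e^{-sy}M(s)$, so it is largest at $y=1$. After normalization, the integrand in (\ref{U1}) is at most $e^{-r}\lambda/(1-e^{-\lambda})\le1.6e^{-r}$. Thus $-U'/U\le(z+1.6)/x$ on $[1,\infty)$. Since $u(y')\le U(\max\{1,y'\})$ for all $y'\ge0$, and $e^{1.6}<5$,
\[
u(y-a_i+w_j)\le e^{(z+1.6)a_i/x}U(y+w_j)\le(1+5e^za_i/x)U(y+w_j).
\]
Also $U(y+w_j)\le e^{-\gamma w_j}U(y)$. Therefore, by (\ref{mean}) with $s=\gamma$,
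\[
p\sum_{i,j}w_j\,u(y-a_i+w_j)\le kp\sum_jw_jU(y+w_j)+5(qe^z+\beta)\,yU(y).
\]
If $z\le1/3$ then $qe^z\le5e^{1/3}<7$, and otherwise $qe^z=\beta/(z-1/6)<6$. So $5(qe^z+\beta)\le40$, and (\ref{cert}) follows from (\ref{U}).

Now suppose $y<1$. We have $u\le U(1)g$ everywhere, and $g$ is nondecreasing. Hence the left side of (\ref{cert}) is at least $-kU(1)R(y)$, where
\[
R(y):=p\sum_jw_j\,g(y+w_j)-y\,g(y).
\]
Put $\xi:=1/4$ if $x\le1/2$, and $\xi:=\min\{1-3q/4,\ q/\kappa\}$ otherwise. Let $y_1:=y_0+\xi x$. We claim that
\begin{equation}\label{R}
R(y)\le\kappa\min\{y,y_1\}.
\end{equation}
Let $m:=y_0+\beta x$. For $1-L\le y<1$, the inequality $g(y+w_j)\le g(y)+w_j/L$ gives
\[
R(y)\le P(y):=\frac{(m-y)(y-1+L)+\beta x^2}{L}.
\]
If $x\le1/2$, then expanding and using $\kappa y_0=\beta x$ shows that
\[
P(y)=\kappa y-(y-y_0)^2/L\le\kappa\min\{y,\ y_0+\kappa L/4\}\le\kappa\min\{y,\ y_0+x/4\}.
\]
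If $x>1/2$, then $m-x\le\min\{\beta x,y_0\}$. With $d:=y-x\ge0$, we get
\[
P(y)=\kappa x+\frac{(m-x)d-d^2}{y_0}\le\kappa\min\{y,\ x+y_0/4\}.
\]
For $0\le y\le1-L$, we have $R(y)\le p\sum_jw_j(y+w_j-1+L)_+/L$. This function of $y$ is convex, vanishes at $0$ because $w_j\le x\le1-L$, and equals $P(1-L)$ at $1-L$. So $R(y)\le yP(1-L)/(1-L)$, and the bounds just obtained for $P$ hold for $R$ on all of $[0,1)$. Finally, $x+y_0/4=y_0+(1-3q/4)x$, and trivially $R(y)\le m=\kappa(y_0+qx/\kappa)$. This proves (\ref{R}).

Next, we check that
\begin{equation}\label{num}
z^2\xi\le0.33.
\end{equation}
If $x\le1/2$, then $\kappa\le1$, so $z<1$ and (\ref{num}) is clear. Let $x>1/2$. If $z\ge0.8$, then $\kappa/z\ge(19/24)e^{0.8}>1.75$ and $\xi\le\beta/\kappa^2$, so $z^2\xi<1.75^{-2}<0.33$. Suppose $z<0.8$. Averaging the two terms in the definition of $\xi$ with weights $1$ and $3\kappa/4$ gives $\xi\le1/(1+3\kappa/4)$. Since $e^z\ge ez$, we have $3\kappa/4\ge2z^2-z/3$. So it suffices that $0.34z^2+0.11z\le0.33$, which holds for $z<0.8$.

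By (\ref{U1}), $\kappa U(1)=e^{-\gamma y_0}(e^\lambda-1)/y_0$. Since $\lambda=(1-\frac1{6z})\gamma y_0$, convexity yields $\kappa U(1)\le(1-\frac1{6z})f(y_0)/y_0$. The function $e^{\gamma y/2}f(y)/y=2\sinh(\gamma y/2)/y$ is increasing, and $\gamma(y_1-y_0)=z\xi\le0.33/z$ by (\ref{num}). Hence
\[
\kappa U(1)\le e^{-1/(6z)+0.165/z}\,\frac{f(y_1)}{y_1}=e^{-1/(600z)}\,\frac{f(y_1)}{y_1}.
\]
As $f$ is concave and increasing with $f(0)=0$, (\ref{R}) now gives $U(1)R(y)\le e^{-1/(600z)}f(y)$, as required. \qed

\medskip

Summing (\ref{cert}) over the edges of a host gives our key inequality. For a function $w$ on the vertices and a vertex set $S$, write $w(S):=\sum_{v\in S}w(v)$.

\begin{lemma}\label{key}
For all $k\ge2$ and $0<\theta<1$ there exists $c>0$ with the following property. Let $H$ be a $k$-graph, let $w:V(H)\to[0,1]$ have total weight $W>0$, and suppose $\delta^+(H)\ge(6k/5+49)W$. Then one of the following holds.
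\begin{itemize}
\item[(i)] At most $(1+\theta)W$ vertices have weight at least $1/k$.
\item[(ii)] There exist a set $A\subseteq V(H)$ and a random set $C\supseteq A$, which contains the vertices independently, such that $\E|C|\le W$ and
\[
\E|H(C)|\ge|H(A)|+(1+c)\,|\{e\in H-A:w(e)\ge1\}|.
\]
\end{itemize}
\end{lemma}

\pf Let $p:=5/(6W)$. The function $Q(x):=p\sum_vw(v)\min\{1,w(v)/x\}$ is continuous and positive, and $Q(1)\le5/6$. So $Q(x)=x-1/6$ for some $x\in(1/6,1]$. With $y_0:=1-x$, this says that
\begin{equation}\label{y0}
p\sum_vw(v)\big(1-w(v)/x\big)_+=y_0.
\end{equation}

Suppose $y_0\le\theta/(3k)$. If $w(v)\ge1/k$, then $1\le w(v)/x+kw(v)(1-w(v)/x)_+$. By (\ref{y0}), the number of such vertices is at most $(1/x+6ky_0/5)W$. Since $1/x\le1+2y_0$, (i) holds.

Thus we may assume $y_0>\theta/(3k)$. Let $A:=\{v:w(v)\ge x\}$, and define $\beta$ by $p\sum_{v\notin A}w(v)^2=\beta x^2$. By (\ref{y0}), $\beta>0$ and $p\sum_{v\notin A}w(v)=y_0+\beta x$. Hence $p\,w(A)=x-1/6-\beta x$, and in particular $\beta<1$. Apply Lemma~\ref{test} to the weights of the vertices outside $A$. Note that $z\le1+\kappa\le Z:=1+3k/\theta$.

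Let $C$ contain $A$, and contain each $v\notin A$ independently with probability $f(w(v))$. Then
\[
p\,\E|C|\le\frac{p\,w(A)}{x}+\beta+\frac q6=1-\frac1{6x}+\frac{1-x}{6x}=\frac56.
\]
So $|A|\le\E|C|\le W$.

Let $G:=H-A$, and let $\partial G$ be the set of $(k-1)$-subsets of edges of $G$. Each $T\in\partial G$ lies in at least $\delta^+(H)-|A|\ge(k+40)/p$ edges of $G$. Since $u\ge0$,
\begin{align*}
\sum_{e\in G}w(e)\,u(w(e))&\le\sum_{T\in\partial G}\sum_{v\notin A}w(v)\,u\big(w(T)+w(v)\big)\\
&\le\frac{p}{k+40}\sum_{e\in G}\sum_{a\in e}\sum_{v\notin A}w(v)\,u\big(w(e)-w(a)+w(v)\big).
\end{align*}
In other words, the left sides of (\ref{cert}), taken over the edges of $G$, have sum at most $0$. With $G_1:=\{e\in G:w(e)\ge1\}$, it follows that
\[
\sum_{e\in G\setminus G_1}f(w(e))\ge e^{1/(600z)}\sum_{e\in G_1}e^{-\gamma w(e)}.
\]
An edge $e\in G$ meets $C$ with probability $f(w(e))$, and $\gamma w(e)\le kz$. Therefore
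\[
\E|H(C)|-|H(A)|\ge|G_1|+\big(e^{1/(600z)}-1\big)\sum_{e\in G_1}e^{-\gamma w(e)}\ge\left(1+\frac{e^{-kZ}}{600Z}\right)|G_1|,
\]
which gives (ii). \qed

\section{Fractional covers}

In this section we show that if there is no rainbow matching, then almost all of some $\F_i$ has a fractional cover of weight about $t$. For complete hosts, arguments of this kind appear in \cite{CLZ,Ling}. Here the error has to be small compared with $\cov(H,t-1)$, so we weight each edge according to the degrees of its vertices.

We need Kahn's fractional version of the Frankl--R\"odl--Pippenger theorem. For a function $\mu$ on edges and a vertex set $S$, write $\mu[S]:=\sum_{e\supseteq S}\mu(e)$.

\begin{lemma}[Kahn \cite{Kahn}]\label{kahn}
For all $r\ge2$ and $\zeta>0$ there exists $\tau>0$ with the following property. Let $G$ be an $r$-graph and let $\mu:G\to[0,1]$ satisfy $\mu[v]\le1$ and $\mu[\{v,v'\}]\le\tau$ for all distinct vertices $v,v'$. Then $\nu(G)\ge(1-\zeta)\sum_e\mu(e)$.
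\end{lemma}

We also note that, for distinct vertices $v,v'$ of a $k$-graph $H$,
\begin{equation}\label{codeg}
d_H(\{v,v'\})\le k\,d_H(v)/\delta^+(H).
\end{equation}
To see this, take an edge containing $v$ and $v'$, delete $v'$, and extend the remaining set to an edge in at least $\delta^+(H)$ ways. Each edge containing $v$ is obtained fewer than $k$ times.

\begin{lemma}\label{cover}
For all $k\ge2$ and $0<\varepsilon<1$, the following holds when $t$ is sufficiently large. Let $H$ be a $k$-graph with $\delta^+(H)\ge t$, and suppose that $\F_1,\ldots,\F_t\subseteq H$ admit no rainbow matching. Then there exist $i\in[t]$ and $w:V(H)\to[0,1]$ of total weight at most $(1+\varepsilon)t$ such that
\[
|\{e\in\F_i:w(e)<1\}|\le\varepsilon\cov(H,t-1).
\]
\end{lemma}

\pf Put $\alpha:=\varepsilon/4$, $K:=(4k/\varepsilon)^2$ and $\rho:=\alpha/(2k)$. For $e\in H$, let $D(e):=\max_{v\in e}d_H(v)$. Call a probability distribution $\mu$ on $H$ {\it flat} if $\mu(e)\le K/(tD(e))$ for all $e$. By (\ref{codeg}), a flat distribution satisfies
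\begin{equation}\label{flat}
\mu[v]\le K/t\quad\mbox{and}\quad\mu[\{v,v'\}]\le kK/t^2.
\end{equation}
If $\mathcal B\subseteq H$ supports no flat distribution, then
\begin{equation}\label{small}
\sum_{e\in\mathcal B}1/D(e)<t/K.
\end{equation}

We claim that there are no flat distributions $\mu_i$ on $\F_i$, $i\in[t]$, with $\sum_i\mu_i[v]\le1-\alpha$ for all $v$. Suppose there are. Let $S$ contain each vertex independently with probability $\rho$. The $\mu_i$-mass of the edges inside $S$ has mean $\rho^k$, and that of the edges disjoint from $S$ has mean at least $1-\alpha/2$. Changing the status of $v$ changes each mass by at most $\mu_i[v]$, and $\sum_v\mu_i[v]^2\le kK/t$. By the bounded differences inequality, each of these $2t$ masses falls more than $\rho^k/2$ below its mean with probability at most $\exp(-\rho^{2k}t/(2kK))$. So, for large $t$, we may fix $S$ such that for every $i$ the first mass is at least $\rho^k/2$ and the second is at least $1-\alpha$.

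Add a new vertex $c_i$ for each $i\in[t]$. For $e\in\F_i-S$, give the $(k+1)$-set $e\cup\{c_i\}$ weight $\mu_i(e)/\mu_i(\F_i-S)$. The total weight is $t$, and each vertex carries weight at most $1$. By (\ref{flat}), each pair carries weight at most $2kK/t$. Lemma~\ref{kahn} with $\zeta:=\rho^k/(4kK)$ gives a rainbow matching, disjoint from $S$, for all but at most $\zeta t$ of the families. For the remaining families we choose edges inside $S$ greedily. This is possible because at most $k\zeta t$ vertices of $S$ are ever used, and the edges meeting them have $\mu_i$-mass at most $k\zeta K<\rho^k/2$. We obtain a rainbow matching, and this contradiction proves the claim.

We now find $i$, a family $\mathcal B\subseteq\F_i$ satisfying (\ref{small}), and $w:V(H)\to[0,1]$ of total weight at most $t/(1-\alpha)$, such that $w(e)\ge1$ for all $e\in\F_i\setminus\mathcal B$. If some $\F_i$ supports no flat distribution, take $\mathcal B=\F_i$ and $w=0$. Otherwise, the vectors $(\sum_i\mu_i[v])_v$, with $\mu_i$ flat on $\F_i$, form a nonempty compact convex set. By the claim, this set can be strictly separated from the vectors with all coordinates at most $1-\alpha$. So there exists $h:V(H)\to[0,\infty)$ with $\sum_ib_i>(1-\alpha)h(V(H))$, where $b_i$ is the least mean of $h(e)$ under a flat distribution on $\F_i$. Choose $i$ with $b_i>(1-\alpha)h(V(H))/t$. Let $w:=\min\{1,h/b_i\}$ and $\mathcal B:=\{e\in\F_i:h(e)<b_i\}$. By the definition of $b_i$, the family $\mathcal B$ supports no flat distribution, so these choices work.

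Assign each $e\in\mathcal B$ to a vertex $v\in e$ with $d_H(v)=D(e)$, and let $\sigma_vd_H(v)$ be the number of edges assigned to $v$ (with $\sigma_v=0$ for isolated $v$). Then $\sum_v\sigma_v<t/K$ by (\ref{small}). Raise $w(v)$ to $1$ whenever $\sigma_v\ge1/\sqrt K$. The total weight is now at most $t/(1-\alpha)+t/\sqrt K\le(1+\varepsilon)t$. For the other vertices, the numbers $\sqrt K\sigma_v$ lie in $[0,1]$ and have sum at most $t-1$. The $t-1$ largest degrees of $H$ have sum at most $k\cov(H,t-1)$. Hence at most $(k/\sqrt K)\cov(H,t-1)\le\varepsilon\cov(H,t-1)$ edges are assigned to these vertices, and every other edge of $\F_i$ has weight at least $1$. \qed

\section{Proof of Theorem \ref{main}}

Let $\theta:=6^{-k}/k$, and take $c$ from Lemma~\ref{key}. Put $\omega:=\max\{1-\theta^2,1/(1+c)\}$. Choose $0<\varepsilon\le1/(6k/5+49)$ such that
\begin{equation}\label{eps}
\omega(1+2\varepsilon)<1-\varepsilon.
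\end{equation}
Choose $t_0$ so that, for all $t>t_0$, Lemma~\ref{cover} applies and $(1+\varepsilon)t+\sqrt{2t}\le(1+2\varepsilon)(t-1)$. Let $\Delta_1:=k^3t_0^2/\theta$. We prove the theorem under the assumption
\[
\Delta:=\delta^+(H)\ge\max\{\Delta_1+t,\ (6k/5+50)t\},
\]
which follows from the stated one with $\Delta_0:=2\Delta_1$. Take a counterexample with $t$ minimum. Then $t\ge2$. Write $N:=\cov(H,t-1)$, so that $N>0$ and $d_H(v)\le N$ for all $v$. The first two steps adapt the degree arguments of \cite{HLS,LY}.

We first show that, for all $i\in[t]$ and $v\in V(H)$,
\begin{equation}\label{link}
d_{\F_i}(v)\le(1-6^{-k})\,d_H(v).
\end{equation}
Suppose this fails for some $i$ and $v$. For $j\ne i$ we have $|\F_j-v|>N-d_H(v)\ge\cov(H-v,t-2)$. Also $\delta^+(H-v)\ge\Delta-1$. By the minimality of $t$, the families $\F_j-v$, $j\ne i$, admit a rainbow matching. Its vertex set $Y$ has size less than $5\Delta/6$. Choose a uniformly random ordered edge $(v,v_2,\ldots,v_k)$ of $H$ starting with $v$. Given all other entries, each $v_j$ is uniform on at least $\Delta$ vertices, so it avoids $Y$ with probability at least $1/6$. Thus at least $6^{-(k-1)}d_H(v)$ edges of $H$ contain $v$ and avoid $Y$. One of them lies in $\F_i$ and completes a rainbow matching, a contradiction.

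By (\ref{link}), at least $6^{-k}\sum_{v\in C}d_H(v)/k$ edges of $H(C)$ lie outside $\F_i$. Hence, for all $i\in[t]$ and $C\subseteq V(H)$,
\begin{equation}\label{loss}
|\F_i(C)|\le(1-\theta)|H(C)|.
\end{equation}

Next, we show that $t>t_0$. Let $B_i:=\{v:d_{\F_i}(v)>k^2t\,d_H(v)/\Delta\}$. Suppose $|B_i|\ge t$ for all $i$, and pick distinct vertices $v_i\in B_i$. By (\ref{codeg}), some edge of $\F_i$ contains $v_i$ and avoids any given set of at most $kt$ other vertices. So a rainbow matching can be built greedily, a contradiction. Thus we may assume $|B_t|\le t-1$. By the minimality of $t$, $\{\F_1,\ldots,\F_{t-1}\}$ admits a rainbow matching. Its vertex set has size less than $kt$ and meets every edge of $\F_t$. Using (\ref{loss}) for the edges meeting $B_t$, we get
\[
N<|\F_t|\le(1-\theta)N+kt\cdot k^2tN/\Delta.
\]
So $k^3t^2>\theta\Delta\ge k^3t_0^2$, and indeed $t>t_0$.

Therefore, Lemma~\ref{cover} gives $i$ and $w$, of total weight $W\le(1+\varepsilon)t$, such that $\F:=\{e\in\F_i:w(e)\ge1\}$ satisfies
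\begin{equation}\label{big}
|\F|>(1-\varepsilon)N.
\end{equation}
In particular, $W>0$. By the choice of $\varepsilon$, $\Delta\ge(6k/5+49)W$, so Lemma~\ref{key} applies. Averaging over the $(t-1)$-subsets of a set $C$ shows that
\begin{equation}\label{avg}
|H(C)|\le\max\{1,\ |C|/(t-1)\}\,N.
\end{equation}

Suppose (i) of Lemma~\ref{key} holds. Then $C:=\{v:w(v)\ge1/k\}$ meets every edge of $\F$, and $|C|\le(1+\theta)(1+2\varepsilon)(t-1)$. By (\ref{loss}) and (\ref{avg}),
\[
|\F|\le(1-\theta^2)(1+2\varepsilon)N\le\omega(1+2\varepsilon)N.
\]

Suppose (ii) holds. The variance of $|C|$ is at most $\E|C|\le W$, so
\[
\E\max\{t-1,|C|\}\le(1+\varepsilon)t+\sqrt{2t}\le(1+2\varepsilon)(t-1).
\]
By (\ref{loss}), (ii) and (\ref{avg}),
\[
|\F|\le(1-\theta)|H(A)|+|\{e\in H-A:w(e)\ge1\}|\le\omega\,\E|H(C)|\le\omega(1+2\varepsilon)N.
\]

In both cases, (\ref{eps}) and (\ref{big}) give a contradiction. \qed

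\end{document}
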